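# The anatomy of the giant component with exponentially small error

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ding, Kim, Lubetzky and Peres showed that the giant component of $G(n,(1+\varepsilon)/n)$ is contiguous to a model built from a random kernel, geometric paths and Galton–Watson trees. We replace contiguity by a bounded density with error $e^{-c\varepsilon^3n}$, uniformly for bounded $\varepsilon$. We drive all three steps by one random parameter and add a rejection step whose acceptance probability is bounded below. The error is optimal up to the value of $c$, and neither change can be omitted. For the original model we prove quantitative contiguity in both directions and, as $\varepsilon\to0$, find its likelihood ratio.

## 1. Results

Fix any $\lambda^*\ge2$. Unless stated otherwise,
$$p=\lambda/n,\qquad 1<\lambda=1+\varepsilon\le\lambda^*,\qquad N=\varepsilon^3n,$$
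and $N$ is sufficiently large in terms of $\lambda^*$. The positive constants $c,C$, and those in $O(\cdot)$ and $\asymp$, depend only on $\lambda^*$. Let $\mu<1$ solve $\mu e^{-\mu}=\lambda e^{-\lambda}$, and put
$$s_0=\lambda-\mu,\qquad \rho=s_0/\lambda,\qquad q=1-p,\qquad t=p/q .$$

Graphs are taken up to isomorphism, and $\mathsf P$ is the law of the largest component $\mathcal C_1$ of $G(n,p)$. A graph is *complex* if it is simple, connected and has more edges than vertices. We write $v$ for its number of vertices, and $a,b$ for the numbers of vertices and edges of its kernel. Let $\mathcal G$ be the set of complex graphs with $\rho n/2\le v\le n$.

### Previous results

For $0\le\kappa\le\lambda^*$, let $\mathsf D$ be the law of the following multigraph.

1. Let $\Lambda\sim\mathcal N(s_0,\kappa/(\varepsilon n))$. Given $\Lambda$, take $n$ independent $\mathrm{Po}(\max(\Lambda,0))$ variables, keep those that are at least 3, and condition their sum to be even. Build a kernel with these degrees by pairing half-edges uniformly.
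2. Replace the edges by paths with independent $\mathrm{Geom}(1-\mu)$ lengths in $\{1,2,\dots\}$.
3. Attach an independent Poisson($\mu$) Galton–Watson tree, or $\mathrm{PGW}(\mu)$ tree, to each vertex.

The main theorem of Ding, Kim, Lubetzky and Peres [1] states that
$$\mathsf D(\mathcal A_n)\to0\quad\Longrightarrow\quad\mathsf P(\mathcal A_n)\to0$$
when $\kappa=1$, $\varepsilon\to0$ and $N\to\infty$. Ding, Lubetzky and Peres [2] proved the same for fixed $\lambda>1$ and $\kappa=\varepsilon$. (We read their random multigraph with given degrees as the configuration model, as their proofs do.)

Both papers build on Łuczak's description of the kernel [3] and on the local limit theorem of Pittel and Wormald [4]. To my knowledge they remain the strongest results of this kind, and [1] is still used in this form, for example in [13]. They go in one direction and give no rate.

### A new model

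Let $m(s)=s/(e^s-1)$, so that $m(s_0)=\mu$. For $s>0$, let $\mathsf Q_s$ be the law of the following multigraph.

1. For each $d\ge3$, take an independent $\mathrm{Po}\big(m(s)s^d/(t\,d!)\big)$ number of vertices of degree $d$. Pair the half-edges uniformly.
2. Replace the edges by paths with independent $\mathrm{Geom}(1-m(s))$ lengths.
3. Attach an independent $\mathrm{PGW}(m(s))$ tree to each vertex.

If the degree sum is odd, or if $s\le0$, the output is the empty graph. Let $\mathsf Q$ be the law obtained by using
$$s=\Lambda\sim\mathcal N\big(s_0,\,5\lambda^2/(\varepsilon n)\big),$$
and let $\varphi$ be the density of this $\Lambda$. Writing $m=m(s)$, define
$$h(s)=m-\log m,\qquad F(s)=s(1-m)-\tfrac12s^2,\qquad g(s)=s\sqrt{(1-m)/t},$$
$$W(v)=\frac{n!}{(n-v)!}\,t^vq^{\binom v2+v(n-v)},$$
$$U(s,v)=W(v)e^{vh(s)+F(s)/t},\qquad R(s,v)=\sqrt{2/\pi}\,g'(s)U(s,v).$$

**Theorem 1.** There is a constant $M_0=M_0(\lambda^*)$ such that the following hold.

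(a) Let $M\ge M_0$. Run the model $\mathsf Q$. If the output lies in $\mathcal G$, accept it with probability
$$\min\{1,\;R(\Lambda,v)/(M\varphi(\Lambda))\},$$
and otherwise reject it. The overall acceptance probability is $(1+O(e^{-cN}))/M$, and
$$d_{\rm TV}(\text{accepted graph},\ \mathcal C_1)\le Ce^{-cN}.$$

(b) For every set $\mathcal A$ of graphs,
$$\mathsf P(\mathcal A)\le C\,\mathsf Q(\mathcal A\cap\mathcal G)+Ce^{-cN}.$$

Thus a failure probability such as $N^{-10}$ or $e^{-\sqrt N}$ passes from the three-step model to the giant with the loss of only a constant factor.

The next theorem concerns the original model. It contains the theorems of [1] and [2] stated above.

**Theorem 2.** (a) There is $\alpha=\alpha(\lambda^*)>0$ such that, for all $\kappa\in[0,\lambda^*]$ and every set $\mathcal A$ of connected simple graphs,
$$\mathsf P(\mathcal A)\le C\,\mathsf D(\mathcal A)^\alpha+Ce^{-cN},\qquad \mathsf D(\mathcal A)\le C\,\mathsf P(\mathcal A)^\alpha+Ce^{-cN}.$$
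In particular, as $N\to\infty$, the giant is mutually contiguous with $\mathsf D$ conditioned to be simple and connected. This holds even for the deterministic choice $\Lambda=s_0$.

(b) Put $a_0=n\Pr(\mathrm{Po}(s_0)\ge3)$, $b_0=\frac12ns_0\Pr(\mathrm{Po}(s_0)\ge2)$, and
$$B=\frac{b-b_0}{\sqrt N},\qquad V=\frac{v-\rho n}{\sqrt{n/\varepsilon}},\qquad X=\max\Big\{\frac{|a-a_0|}{\sqrt N},|B|,|V|\Big\}.$$
Let $\kappa=1$, $\varepsilon\to0$ and $N\to\infty$. Uniformly over $H\in\mathcal G$ with $X$ bounded,
$$\frac{\mathsf P(H)}{\mathsf D(H)}=(1+o(1))\,\sqrt2\,\exp\Big(\frac{B^2}8-\frac{V^2}2\Big).$$
Let $\alpha_*=(15-\sqrt{217})/2=0.1345\ldots$. A bound $\mathsf P(\mathcal A)\le C_\alpha\mathsf D(\mathcal A)^\alpha+o(1)$, uniform in $\mathcal A$, holds for $0<\alpha<\alpha_*$ and fails for $\alpha>\alpha_*$.

To state optimality, call a law $\mathsf T$ an *i.i.d.-tree model* if it arises as follows. Choose a finite multigraph $\Gamma$ with all degrees at least 2 and a number $\theta\in[0,1]$, with any joint law. Then attach independent $\mathrm{PGW}(\theta)$ trees to the vertices of $\Gamma$. Both $\mathsf D$ and $\mathsf Q$ are such models.

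**Theorem 3.** (a) $\Pr(\mathcal C_1\text{ is a tree})\ge e^{-CN}$. So the errors in Theorem 1 are optimal up to the value of $c$.

(b) If $N\to\infty$, every sequence of i.i.d.-tree models satisfies $\liminf d_{\rm TV}(\mathsf P,\mathsf T)\ge1/5$. So the rejection step cannot be omitted.

(c) If $N\to\infty$, no sequence of i.i.d.-tree models with $\theta\equiv\mu$ satisfies $\mathsf P(\mathcal A)\le K\,\mathsf T(\mathcal A)+o(1)$ uniformly in $\mathcal A$, for any constant $K$.

Finally, the construction also works inside the critical window, where [12] describes the scaling limit in terms of the kernel.

**Theorem 4.** Fix $K\ge1$. Let $|\lambda-1|\le Kn^{-1/3}$ with $n$ large, and let $\Lambda\sim\mathcal N(0,n^{-2/3})$. For every set $\mathcal A$ of complex graphs, the expected number of components of $G(n,p)$ in $\mathcal A$ is at most $C_K\,\mathbb E\,\mathsf Q_\Lambda(\mathcal A)$.

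### Method and credit

The proofs rest on an exact identity, Proposition 5. They use neither Poisson cloning nor the Pittel–Wormald local limit theorem.

The decomposition into kernel, paths and trees goes back to Wright [7]. Writing the number of pairings as a Gaussian moment is classical; see [8, 9] for related methods in graph enumeration. Rejection according to size is the idea behind Boltzmann samplers [10]. Comparing total tree sizes given the 2-core, as we do in Section 7, is an idea from [1].

## 2. Preliminaries

Let $L_1\ge L_2$ be the two largest component sizes. We use two published results, both valid for $\varepsilon=O(1)$ and $N\to\infty$.

First, Bollobás and Riordan [5, Theorem 4] proved that:

- $\Pr(|L_1-\rho n|\ge\omega\sqrt{n/\varepsilon})=e^{-\Omega(\omega^2)}$ if $\omega\to\infty$ and $\omega=O(\sqrt N)$;
- $\Pr(L_2>L)\le C(\varepsilon n/L)e^{-\varepsilon^2L/C}$ if $\varepsilon^2L\to\infty$ and $L=O(\varepsilon n)$.

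The usual subsequence argument makes the constants uniform, so
$$\Pr(L_1\ge\rho n/2>L_2)\ge1-Ce^{-cN}.\tag{1}$$

Second, Pittel and Wormald [4] (see also [6, Theorem 1]) proved that
$$\frac{(1-\mu)(L_1-\rho n)}{\sqrt{\rho(1-\rho)n}}\Rightarrow\mathcal N(0,1).\tag{2}$$
We need (2) only for Theorem 3(c).

The function $m$ is positive, decreasing and analytic on $\mathbb R$, with $m(0)=1$. Put $\ell(s)=m(s)+s=\frac s2+\frac s2\coth\frac s2$. For $s>0$, elementary calculus gives
$$\tfrac12\le\ell'\le1,\qquad m\ell\le1,\qquad m'/m=(1-\ell)/s,\qquad 1-m\asymp\min(s,1).$$
It follows that
$$h'=\frac{(1-m)(\ell-1)}s\asymp\min(s,1),\qquad F'=-sh',\qquad -\frac{s^2}2\le F\le0,\qquad 0<g'\le C\sqrt{ns}.\tag{3}$$

Since $e^{-s_0}=\mu/\lambda$, we have $\ell(s_0)=\lambda$. Hence $\varepsilon\le s_0\le2\varepsilon$, $\ \varepsilon/\lambda\le1-\mu\le\varepsilon$ and $\mu\ge c$. Therefore
$$\gamma:=\frac{s_0}{1-\mu}=1+\frac{\varepsilon}{1-\mu}\in[2,2\lambda].$$
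We also have $a_0\asymp b_0\asymp N$, $\ n-a_0\ge cn$, and
$$pa_0=(1-\mu)s_0-\tfrac12\mu s_0^2,\qquad pb_0=\tfrac12(1-\mu)s_0^2,\qquad \frac{a_0}{1-\mu}+\frac{\mu b_0}{(1-\mu)^2}=\rho n.\tag{4}$$
Write $\psi(x)=x\log x-x+1\ge0$.

## 3. The exact identity

For a connected simple graph $H$ with $v\le n$ vertices, let $\nu(H)$ be the expected number of components of $G(n,p)$ isomorphic to $H$. Counting copies of $H$ gives
$$\nu(H)=t^{|E(H)|-v}\,W(v)/|\mathrm{Aut}\,H|.\tag{5}$$

**Proposition 5.** For all $n$, all $0<p<1$, all $s>0$ and every complex $H$ with $v\le n$,
$$\mathsf Q_s(H)\,U(s,v)=\nu(H)\,\frac{g(s)^{2b}e^{-g(s)^2/2}}{(2b-1)!!}.\tag{6}$$
Consequently
$$\nu(H)=\int_0^\infty\mathsf Q_s(H)\,R(s,v)\,ds.\tag{7}$$

*Proof.* Under $\mathsf Q_s$, the number of kernel vertices is Poisson with mean
$$\vartheta=\frac mt\Big(e^s-1-s-\frac{s^2}2\Big)=\frac Ft+\frac{g^2}2 .$$
Generate these vertices as an ordered list with i.i.d. degrees $d_1,\dots,d_a$, each vertex having ordered half-edges. Generate the trees as plane trees, and let $c_y$ be the number of children of a vertex $y$.

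Suppose the 2-core of $H$ has $k$ vertices. Each outcome that produces $H$ has probability
$$\frac{e^{-\vartheta}(m/t)^as^{2b}}{a!\prod_i d_i!}\cdot\frac1{(2b-1)!!}\cdot(1-m)^bm^{k-a}\cdot\frac{e^{-mv}m^{v-k}}{\prod_y c_y!}.$$
The four factors come from the degrees, the pairing, the paths and the trees.

Define a *decoration* of $H$ to be an ordering of its kernel vertices, of the 2-core edges at each kernel vertex, and of the children of each vertex. There are $a!\prod d_i!\prod c_y!$ decorations. The outcomes producing $H$ correspond bijectively to the orbits of $\mathrm{Aut}\,H$ on decorations.

This action is free. Indeed, an automorphism preserving a decoration fixes the kernel vertices and the 2-core edges at them. It therefore fixes all the paths, and then all the trees. Hence
$$\mathsf Q_s(H)=\frac{t^{b-a}g^{2b}e^{-vh-\vartheta}}{(2b-1)!!\,|\mathrm{Aut}\,H|}.$$
Since $b-a=|E(H)|-v$, this and (5) give (6).

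Finally, $g$ is an increasing bijection of $(0,\infty)$, and
$$\sqrt{2/\pi}\int_0^\infty x^{2b}e^{-x^2/2}dx=(2b-1)!!.$$
Multiplying (6) by $\sqrt{2/\pi}\,g'(s)$ and integrating gives (7). ∎

The weight $R$ depends on the graph only through $v$. Bounding it is therefore a problem in two real variables.

## 4. Estimating the weight

Put $u=pv$ and
$$\Phi(s,u)=\lambda\log\lambda-(\lambda-u)\log(\lambda-u)-u-\lambda u+\tfrac12u^2+uh(s)+F(s).$$
Formulas (8)–(11) below hold for all $\frac12\le\lambda\le\lambda^*$. Expanding $\log q$ gives
$$t^vq^{\binom v2+v(n-v)}=p^v\exp\Big(-\frac{\lambda u-u^2/2}p+\chi(u)+O(1/n)\Big),\qquad \chi(u)=\frac{(3-\lambda)u}2+\frac{u^2}4 .$$
By Stirling's formula and $1/t=1/p-1$, for all $s\ge0$ and $1\le v\le n$,
$$U(s,v)\le C\Big(\frac n{n-v+1}\Big)^{1/2}e^{\Phi(s,u)/p+s^2/2}.\tag{8}$$
When $n-v\ge cn$ we have more precisely
$$U(s,v)=(1+O(1/n))\,(1-v/n)^{-1/2}\,e^{\Phi(s,u)/p+\chi(u)-F(s)}.\tag{9}$$

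By (3),
$$\partial_s\Phi=(u-s)h'(s),\qquad \partial_u\Phi=h(s)-(\lambda-u)+\log(\lambda-u).$$
Let $I(x,y)=x\log\frac xy+(1-x)\log\frac{1-x}{1-y}$. Direct substitution gives $\Phi(u,u)=-\lambda I(u/\lambda,1-e^{-u})$. Therefore
$$\Phi(s,u)=-\lambda I(u/\lambda,1-e^{-u})-\int_u^s(y-u)h'(y)\,dy.\tag{10}$$
Both subtracted terms are nonnegative.

Since $\partial_x^2I\ge1/x$, we have $I(x,y)\ge(x-y)^2/(2\max(x,y))$. Using $1-e^{-u}=u/\ell(u)$, we obtain
$$I(u/\lambda,1-e^{-u})\ge c\,u\,(\ell(u)-\lambda)^2.\tag{11}$$

Now return to $\lambda>1$. Put $r^2=(s-s_0)^2+(u-s_0)^2$, and note that $\varepsilon n(u-s_0)^2=\lambda^2V^2$.

**Lemma 6.** There are constants $\delta,M_0>0$ such that the following hold for $s\ge0$ and $\rho n/2\le v\le n$.

(i) $U(s,v)\le Ce^{-c\varepsilon nr^2}$ and $R(s,v)\le C\sqrt{\varepsilon n}\,e^{-c\varepsilon nr^2}$.

(ii) If $r\le\delta\varepsilon$, then $R(s,v)\le M_0\varphi(s)$.

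(iii) If $|u-s_0|\le\delta\varepsilon$, then $|\log U(s_0,v)|\le C(1+V^2)$. As $N\to\infty$, uniformly for bounded $V$,
$$U(s_0,v)=(1+o(1))\,U_0\exp\Big(-\frac{(1-\mu)\,p\,(v-\rho n)^2}{2\mu}\Big),$$
where $U_0=e^{O(\varepsilon)}$ does not depend on $v$.

*Proof.* (i) Here $u\ge s_0/2$. By (11) and $\ell'\ge\frac12$, the first subtracted term in (10) is at least $c\varepsilon(u-s_0)^2$. Between $u$ and $(u+s)/2$ we have $y\ge s_0/4$, so $h'(y)\ge c\varepsilon$. The integral in (10) is thus at least $c\varepsilon(s-u)^2$. Hence $\Phi\le-c\varepsilon r^2$.

The other factors are absorbed by decreasing $c$, because $\varepsilon n\ge n^{2/3}$:

- The square root in (8) is bounded unless $u-s_0>\mu/2$. In that case $r\ge c$, and the square root is at most $\sqrt n$.
- We have $s^2/2\le s_0^2+r^2$.
- We have $g'(s)\le C\sqrt{\varepsilon n}\,(1+r/\varepsilon)$ and $r/\varepsilon\le r\sqrt{\varepsilon n}$.

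(ii) By (10), $\Phi\le0$ and $\Phi(s_0,s_0)=0$, so the gradient vanishes at $(s_0,s_0)$. At that point
$$\Phi_{ss}=-\varepsilon/\gamma,\qquad \Phi_{su}=\varepsilon/\gamma,\qquad \Phi_{uu}=-(1-\mu)/\mu .$$
The third derivatives are $O(1)$ for $r\le\mu/2$. In that range,
$$\Phi=-S+O(r^3),\qquad S=\frac{\varepsilon}{2\gamma}(s-u)^2+\frac{\lambda(1-\mu)}{2\mu\gamma}(u-s_0)^2\ \ge\ c\varepsilon r^2.\tag{12}$$
So $\Phi\le-0.9\,S$ for $r\le\delta\varepsilon$, if $\delta$ is small.

Since $\frac\gamma\varepsilon+\frac{\mu\gamma}{\lambda(1-\mu)}=\frac{\gamma^2}{\varepsilon\lambda}$, Cauchy–Schwarz gives
$$\frac Sp\ge\frac{\varepsilon n(s-s_0)^2}{2\gamma^2}\ge\frac{\varepsilon n(s-s_0)^2}{8\lambda^2}.$$
As $0.9/8>1/10$, (3) and (8) now give
$$R(s,v)\le C\sqrt{\varepsilon n}\,e^{-\varepsilon n(s-s_0)^2/(10\lambda^2)}\le M_0\varphi(s).$$

(iii) Put $s=s_0$ in (9) and (12). Then $S=(1-\mu)(u-s_0)^2/(2\mu)$ and $r^3/p=O(|V|^3/\sqrt N)$. Both claims follow, with $U_0=(1-\rho)^{-1/2}e^{\chi(s_0)-F(s_0)}$. ∎

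## 5. Proof of Theorem 1

We first pass from expected component counts to the law of $\mathcal C_1$.

**Lemma 7.** (i) $\mathsf P(\mathcal G^c)+\sum_{H\in\mathcal G}|\nu(H)-\mathsf P(H)|\le Ce^{-cN}$.

(ii) If $H$ is simple and connected and $|pv-s_0|\le(1-\mu)/2$, then $\mathsf P(H)=(1-O(1/N))\,\nu(H)$.

*Proof.* (i) On $v$ labelled vertices there are $v^{v-2}$ trees and $O(v^{v-1/2})$ connected unicyclic graphs. Let $v\ge\rho n/2$. By (5), the expected number of such components of size $v$ is at most
$$C(nv^{-5/2}+v^{-1})\,e^vW(v)\le\frac C{\varepsilon n}U(0,v)\le\frac C{\varepsilon n}e^{-cN-cV^2},$$
where the last step is Lemma 6(i). Since $\sum_ve^{-cV^2}\le C\sqrt{n/\varepsilon}\le C\varepsilon n$, this and (1) give $\mathsf P(\mathcal G^c)\le Ce^{-cN}$.

Let $Y$ be the number of *large* components, meaning those with at least $\rho n/2$ vertices. Since $\mathsf P\le\nu$, the sum in (i) is at most
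$$\mathbb E(Y-1)^+\le\big(\mathbb E[Y(Y-1)]\,\Pr(Y\ge2)\big)^{1/2}.$$
By (1), it suffices to show that $\mathbb E[Y(Y-1)]\le C$.

The component size of a given vertex is stochastically dominated by the size of a $\mathrm{PGW}(\lambda')$ tree, where $\lambda'=-n\log q=\lambda+O(1/n)$. That tree is infinite with probability $O(\varepsilon)$, and its mean size given that it is finite is $O(1/\varepsilon)$. So the vertex lies in a large component with probability at most $C\varepsilon+C/(\varepsilon^2n)\le C\varepsilon$.

After this component is exposed, the rest of the graph is a binomial random graph on fewer vertices. Two given vertices therefore lie in distinct large components with probability at most $C\varepsilon^2$. Hence
$$\mathbb E[Y(Y-1)]\le(\rho n/2)^{-2}\,n^2\,C\varepsilon^2\le C.$$

(ii) Condition on a fixed copy of $H$ being a component. The rest of the graph is $G(n-v,p)$, and $(n-v)p\le1-(1-\mu)/2$. There the component of any vertex has mean size $O(1/\varepsilon)$. By Markov's inequality, the expected number of its components of size at least $v$ is $O(n/(\varepsilon v^2))=O(1/N)$. Summing over copies of $H$ proves the claim. ∎

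*Proof of Theorem 1.* The probability of producing and accepting $H\in\mathcal G$ is $\nu'(H)/M$, where
$$\nu'(H)=\int_0^\infty\mathsf Q_s(H)\min\{M\varphi(s),R(s,v)\}\,ds .$$
Clearly $\nu'(H)\le M\mathsf Q(H)$, and (7) gives $\nu'(H)\le\nu(H)$.

By Lemma 6(ii), the minimum equals $R$ unless $r>\delta\varepsilon$. Using Lemma 6(i) and $\sum_H\mathsf Q_s(H)\le1$, we get
$$\sum_{H\in\mathcal G}\big(\nu(H)-\nu'(H)\big)\le\int_0^\infty C\sqrt{\varepsilon n}\,e^{-cN-c\varepsilon n(s-s_0)^2}ds\le Ce^{-cN}.$$
Extend $\nu'$ by zero outside $\mathcal G$. Lemma 7(i) then gives $\|\nu'-\mathsf P\|_1\le Ce^{-cN}$. Normalizing $\nu'$ proves (a). Taking $M=M_0$ and using $\nu'\le M_0\mathsf Q$ proves (b). ∎

## 6. Proof of Theorem 2

Under $\mathsf D$ and $\mathsf Q$, the quantities $a$ and $2b$ are the number of vertices and the degree sum in Step 1. Under $\mathsf P$, set $X=\infty$ outside $\mathcal G$.

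**Lemma 8.** For $0\le x\le\sqrt N$, both $\mathsf P(X>x)$ and $\mathsf D(X>x)$ are at most $Ce^{-cx^2}$.

*Proof.* We may assume $x\ge1$. We first show that, under both $\mathsf Q$ and $\mathsf D$,
$$\Pr\big(|a-a_0|+|b-b_0|>x\sqrt N\big)\le Ce^{-cx^2}.\tag{13}$$
A Poisson variable is odd with probability less than $\frac12$, so the parity event in $\mathsf D$ has probability at least $\frac12$. We may therefore ignore that conditioning.

Let $\eta$ be a small constant. Except with probability $2e^{-cx^2}$, we have $|\Lambda-s_0|\le\eta x/\sqrt{\varepsilon n}$, and then $\Lambda\in[s_0/2,2s_0]$. On this interval, the conditional means of $a$ and $b$ have derivative $O(\varepsilon^2n)$ in $\Lambda$. At $\Lambda=s_0$ they equal $a_0+O(1)$ and $b_0+O(1)$. For small $\eta$ they are thus within $x\sqrt N/4$ of $a_0$ and $b_0$.

Let $n_d$ be the number of vertices of degree $d$. Each of $a$ and $2b$ has the form $Z=\sum_{d\ge3}w_dn_d$ with $0\le w_d\le d$. In both models, conditionally on such a $\Lambda$ and for $|\theta|\le1$,
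$$\log\mathbb Ee^{\theta(Z-\mathbb EZ)}\le\sum_{d\ge3}\mathbb En_d\,(e^{\theta w_d}-1-\theta w_d)\le CN\theta^2 .$$
Chernoff's bound gives (13). Theorem 1(b) transfers it to $\mathsf P$.

Next, (7) and Lemma 6(i) give $\nu(\mathcal G\cap\{|V|>x\})\le Ce^{-cx^2}$. Together with Lemma 7(i), this completes the proof for $\mathsf P$.

Under $\mathsf D$, given $a$ and $b$, the variable $v$ is a sum of independent terms. There are $a$ copies of the size $\sigma$ of a $\mathrm{PGW}(\mu)$ tree. There are also $b$ copies of $\sigma'$, the total size of $\mathrm{Geom}(1-\mu)-1$ such trees. Thus
$$\mathbb E[v\mid a,b]=\frac a{1-\mu}+\frac{\mu b}{(1-\mu)^2}.\tag{14}$$
Put $w=(1-\mu)/2$ and $\theta=3w^2/2\asymp\varepsilon^2$. Then $e^{\theta+\mu w}\le1+w$, so induction on the height of the tree gives $\mathbb Ee^{\theta\sigma}\le1+w$. Hence
$$\mathbb Ee^{\theta\sigma'}\le\frac{1-\mu}{1-\mu(1+w)}\le2.\tag{15}$$

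Suppose that $|a-a_0|+|b-b_0|\le\eta x\sqrt N$. By (4), the mean (14) is within $\frac x2\sqrt{n/\varepsilon}$ of $\rho n$. There are $O(N)$ summands, each subexponential at scale $\varepsilon^{-2}$, and $\sqrt{n/\varepsilon}=\varepsilon^{-2}\sqrt N$. Bernstein's inequality bounds the conditional probability of $|V|>x$ by $2e^{-cx^2}$. With (13), this proves the lemma. ∎

**Lemma 9.** There is a constant $\delta'>0$ such that, for $H\in\mathcal G$ with $X\le\delta'\sqrt N$,
$$\big|\log(\nu(H)/\mathsf D(H))\big|\le C(1+X^2).$$
In the setting of Theorem 2(b), uniformly for bounded $X$,
$$\nu(H)/\mathsf D(H)=(1+o(1))\sqrt2\,e^{B^2/8-V^2/2}.$$

*Proof.* We compare both measures with $\mathsf Q_{s_0}$. Choose $\delta'$ so small that Lemma 6(iii) applies, $b\asymp N$ and $n-a\ge cn$.

Put $\beta=g(s_0)^2/2=qb_0=b_0+O(1)$. By (6) and Stirling's formula,
$$\frac{\nu(H)}{\mathsf Q_{s_0}(H)}=\big(\sqrt2+O(1/N)\big)\,U(s_0,v)\,e^{\beta\psi(b/\beta)}.\tag{16}$$
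By Lemma 6(iii), this is $e^{O(1+X^2)}$. In the setting of Theorem 2(b) we have $b_0\sim2N$, and (16) equals $(1+o(1))\sqrt2\,e^{B^2/4-V^2/2}$.

Given the degree counts $(n_d)$, the laws $\mathsf D$ and $\mathsf Q_{s_0}$ coincide. Let $\omega(s)\in[\frac12,1]$ be the probability of the parity event given $\Lambda=s$, and put $e_2(s)=1+s+s^2/2$. Dividing the multinomial probability of $(n_d)$ by the Poisson probability gives
$$\frac{\mathsf D(H)}{\mathsf Q_{s_0}(H)}=\Xi\cdot\mathbb E\Big[\frac{e^{J(\Lambda)-J(s_0)}}{\omega(\Lambda)};\ \Lambda>0\Big],\tag{17}$$
where
$$\Xi=\frac{n!\,(1-a_0/n)^{n-a}e^{qa_0}}{(n-a)!\,(qn)^a},\qquad J(s)=-ns+(n-a)\log e_2(s)+2b\log s.$$
By Stirling's formula,
$$\log\Xi=\tfrac12\log\frac n{n-a}-(n-a_0)\,\psi\Big(\frac{n-a}{n-a_0}\Big)-a\log q-pa_0+O(1/n)=O\big(\varepsilon^3(1+X^2)\big).$$

The definitions of $a_0$ and $b_0$ give
$$J'(s_0)=\frac{2(b-b_0)}{s_0}-\frac{(a-a_0)(1+s_0)}{e_2(s_0)}=O(X\sqrt{\varepsilon n}).$$
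Moreover,
$$J''(s)=-\frac{2b}{s^2}-\frac{(n-a)(s+s^2/2)}{e_2(s)^2}<0,$$
and $J''=O(\varepsilon n)$ on $[s_0/2,2s_0]$.

Write $\Lambda=s_0+\xi\sqrt{\kappa/(\varepsilon n)}$ with $\xi$ standard normal. By concavity, $J(\Lambda)-J(s_0)\le CX|\xi|$. For $|\xi|\le1$ we also have $J(\Lambda)-J(s_0)\ge-C(1+X)$. So (17) is $e^{O(1+X^2)}$, which proves the first claim.

In the setting of Theorem 2(b) we have $J'(s_0)=(B+o(1))\sqrt{\varepsilon n}$. For $s\sim s_0$ we have $J''(s)\sim-3\varepsilon n$ and $\omega(s)\to\frac12$. By dominated convergence, (17) equals
$$(2+o(1))\,\mathbb Ee^{B\xi-3\xi^2/2}=(1+o(1))\,e^{B^2/8}.$$
Dividing (16) by this proves the second claim. ∎

*Proof of Theorem 2(a).* Decrease $\delta'$ so that every connected simple output of $\mathsf D$ with $X\le\delta'\sqrt N$ lies in $\mathcal G$. For $0\le x\le\delta'\sqrt N$, Lemmas 8 and 9 give constants $C_1,c_1$ with
$$\mathsf P(\mathcal A)\le Ce^{C_1x^2}\mathsf D(\mathcal A)+Ce^{-c_1x^2},\qquad \mathsf D(\mathcal A)\le Ce^{C_1x^2}\nu(\mathcal A\cap\mathcal G)+Ce^{-c_1x^2}.$$
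In the first inequality take
$$x^2=\min\Big\{\delta'^2N,\ \frac{\log(1/\mathsf D(\mathcal A))}{C_1+c_1}\Big\}.$$
This gives the first bound with $\alpha=c_1/(C_1+c_1)$. The second follows in the same way, since $\nu(\mathcal A\cap\mathcal G)\le\mathsf P(\mathcal A)+Ce^{-cN}$.

Applying the first bound to the set of all connected simple graphs shows that this set has $\mathsf D$-probability at least $c$. Mutual contiguity follows. ∎

*Proof of Theorem 2(b).* Lemmas 7(ii) and 9 give the likelihood ratio. Write $\mathcal L=\sqrt2\,e^{B^2/8-V^2/2}$. To find the exponent, we compute the limit laws of $(B,V)$.

Under $\mathsf D$, fix $\xi$ as above. Before parity conditioning, $2b$ is a sum of $n$ i.i.d. terms. It has mean $2b_0+(6\xi+o(1))\sqrt N$ and variance $(12+o(1))N$, and the third absolute moments sum to $O(N)$. It is therefore asymptotically normal. Its characteristic function at $\pi+O(N^{-1/2})$ is $O(e^{-cN})$, so parity conditioning does not change the limit. Averaging over $\xi$ gives $B\Rightarrow\mathcal N(0,12)$.

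Now condition on $a$ and $b$ within $O(\sqrt N)$ of $a_0$ and $b_0$. By (4) and (14), $V$ has mean $B+o(1)$. We have $\operatorname{Var}\sigma\sim\varepsilon^{-3}$ and $\operatorname{Var}\sigma'\sim2\varepsilon^{-4}$. Lyapunov's theorem applies by (15) and gives $V-B\Rightarrow\mathcal N(0,4)$.

Thus under $\mathsf D$ the pair $(B,V)$ converges to a centred Gaussian with inverse covariance $\Pi_D$, where we set
$$\Pi_D=\begin{pmatrix}1/3&-1/4\\-1/4&1/4\end{pmatrix},\qquad \Pi_P=\begin{pmatrix}1/12&-1/4\\-1/4&5/4\end{pmatrix}.$$
Multiplying its density by $\mathcal L$ gives exactly the centred Gaussian density with inverse covariance $\Pi_P$, because $\det\Pi_P=2\det\Pi_D$. By Lemma 8 and the likelihood ratio, for fixed $x$ and uniformly in $\mathcal A$,
$$\mathsf P(\mathcal A)\le Ce^{-cx^2}+(1+o(1))\,\mathbb E_{\mathsf D}\big[\mathcal L;\ \mathcal A,\ |B|\le x,\ |V|\le x\big].\tag{18}$$
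Applying (18) to closed sets of values of $(B,V)$ shows that the second Gaussian is the limit under $\mathsf P$.

We have $\det(\Pi_P-\alpha\Pi_D)=(\alpha^2-15\alpha+2)/48$, whose smaller root is $\alpha_*$.

If $\alpha<\alpha_*$, then $\Pi_P-\alpha\Pi_D$ is positive definite. Hence $\mathcal L^{1/(1-\alpha)}$ is integrable under the first Gaussian. Apply Hölder's inequality in (18), and let $n\to\infty$ and then $x\to\infty$. This proves the bound.

For the converse, some linear form in $(B,V)$ has limiting variance 1 under $\mathsf D$ and $1/\alpha_*$ under $\mathsf P$. As $y\to\infty$, the limiting probabilities that it exceeds $y$ are $e^{-(1+o(1))y^2/2}$ and $e^{-(\alpha_*+o(1))y^2/2}$ respectively. This rules out every $\alpha>\alpha_*$. ∎

As a check, $\Pi_P^{-1}=\begin{pmatrix}30&6\\6&2\end{pmatrix}$. The excess fluctuates like $b/3$, so this agrees with the variances $\frac{10}3N$ and $2n/\varepsilon$ found in [4] for the excess and the size.

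## 7. Proof of Theorem 3

**(a)** For $u\le s_0$,
$$\Phi(0,u)=-\int_0^u\big(\lambda-y-1-\log(\lambda-y)\big)\,dy\ge-C\varepsilon^3.$$
Suppose that $s_0-(1-\mu)/2\le pv\le s_0$. By (5), (9) and Lemma 7(ii), the probability that $\mathcal C_1$ is a tree of size $v$ is at least
$$cnv^{-5/2}U(0,v)\ge cn(\varepsilon n)^{-5/2}e^{-CN}.$$
There are at least $c\varepsilon n$ such values of $v$, so the total is at least $cN^{-1/2}e^{-CN}$. Increasing $C$ proves (a).

**Preparation for (b) and (c).** Let $k$ be the number of vertices of the 2-core, and put
$$\zeta^2=\frac{\mu\rho n}{(1-\mu)^2}\asymp\frac n\varepsilon,\qquad y=\frac{v-\rho n}\zeta,\qquad z=\frac{k/(1-\mu)-\rho n}\zeta.$$
Under $\mathsf D$, given $a$ and $b$, the variable $k/(1-\mu)$ has mean (14) and variance $b\mu/(1-\mu)^4$. With Lemma 8, this shows that $(y,z)$ is tight under $\mathsf D$. By Theorem 2(a), it is tight under $\mathsf P$.

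By Otter's formula [11], $k$ independent $\mathrm{PGW}(\theta)$ trees have total size $v$ with probability
$$\tau_\theta(k,v)=\frac kv\Pr\big(\mathrm{Po}(\theta v)=v-k\big).$$
Uniformly for bounded $y$ and $z$, Stirling's formula gives
$$\sup_\theta\tau_\theta(k,v)\le\frac{k}{v\sqrt{2\pi(v-k)}}=\frac{1+o(1)}{\zeta\sqrt{2\pi}},\qquad \tau_\mu(k,v)=\frac{1+o(1)}{\zeta\sqrt{2\pi}}\,e^{-(y-z)^2/2}.\tag{19}$$

Sum (6), with $s=s_0$, over all $H$ with a given 2-core $\Gamma$ and a given size $v$. By Lemma 7(ii), their total $\mathsf P$-probability is
$$(1+o(1))\,f(\Gamma)\,\tau_\mu(k,v)\,U(s_0,v),$$
where $f$ does not depend on $v$. By Lemma 6(iii), $U(s_0,v)=(1+o(1))U_0e^{-\gamma y^2/2}$. Completing the square, this probability equals
$$(1+o(1))\,\tilde f(\Gamma)\,e^{-\xi^2/2},\qquad \xi=\sqrt{1+\gamma}\,\Big(y-\frac z{1+\gamma}\Big),$$
uniformly for bounded $\xi$ and $z$.

Given $\Gamma$, the variable $\xi$ lies on a lattice whose mesh tends to 0. Pass to any subsequence along which $\lambda$, $\gamma$ and the $\mathsf P$-law of $(\xi,z)$ converge. By tightness and the last display, in the limit $\xi$ is standard normal and independent of $z$.

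**(b)** Let $\mathcal A=\{|\xi|\le1,\ |z|\le L\}$. For a large constant $L$ we have $\mathsf P(\mathcal A)\ge0.68-o(1)$. Conditioning on $(\Gamma,\theta)$ and using (19) and $\gamma\ge2$, we get
$$\mathsf T(\mathcal A)\le\frac{2+o(1)}{\sqrt{2\pi(1+\gamma)}}\le\frac2{\sqrt{6\pi}}+o(1)\le0.47+o(1).$$
The difference exceeds $1/5$.

**(c)** By (2) and $1-\rho=\mu/\lambda$, the limit of $y$ under $\mathsf P$ is $\mathcal N(0,1/\lambda)$. Now
$$y=\frac{\xi}{\sqrt{1+\gamma}}+\frac z{1+\gamma},$$
and the two summands are independent in the limit. Dividing characteristic functions shows that $z/(1+\gamma)$ is asymptotically centred normal with variance $\frac1\lambda-\frac1{1+\gamma}$. Hence $y-z$ is asymptotically centred normal with variance
$$\varsigma^2=\frac1{1+\gamma}+\gamma^2\Big(\frac1\lambda-\frac1{1+\gamma}\Big)=1+\frac{\gamma(\gamma-\lambda)}\lambda.$$
Since $\gamma-\lambda=\mu\varepsilon/(1-\mu)\ge\mu\ge c$, we have $\varsigma^2\ge1+c$.

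Fix $x$, and let $\mathcal A=\{x\le y-z\le x+1,\ |z|\le L\}$ with $L=L(x)$ large. Then
$$\liminf\mathsf P(\mathcal A)\ge\tfrac12\Pr\big(\mathcal N(0,\varsigma^2)\in[x,x+1]\big).$$
If $\theta\equiv\mu$, then (19) gives
$$\limsup\mathsf T(\mathcal A)\le\Pr\big(\mathcal N(0,1)\in[x,x+1]\big).$$
The ratio of these two bounds tends to infinity with $x$. ∎

## 8. Proof of Theorem 4

By (7), it suffices to prove that, for all $s>0$ and $1\le v\le n$,
$$R(s,v)\le C_K\,n^{1/3}e^{-n^{2/3}s^2/2}.$$

If $v>n/2$, then (10) and (11) give $\Phi\le-c$. So for every $v$, the factor $e^{\Phi/(2p)}$ absorbs the square root in (8).

Let $s\ge8Kn^{-1/3}$. There are two cases.

- If $u\ge s/2$, then $\ell(u)-\lambda\ge u/2-Kn^{-1/3}\ge u/4$. By (11), $\Phi\le-cs^3$.
- If $u<s/2$, the integral in (10) is at least $cs^2\min(s,1)$.

For smaller $s$ we use only $\Phi\le0$. With (3) and (8), we obtain for all $s>0$
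$$R(s,v)\le C_K\sqrt{ns}\,\exp\big(s^2/2-cns^2\min(s,1)\big).$$
Put $x=n^{1/3}s$. For large $n$, the right side is at most
$$C_Kn^{1/3}\sqrt x\,\exp\big(x^2/2-cx^2\min(x,n^{1/3})\big)\le C'_Kn^{1/3}e^{-x^2/2}.\qquad∎$$
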